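\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\avg}{avg}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{Local existence for semilinear heat equations without monotonicity:
a characterisation in Lebesgue and Orlicz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f\colon[0,\infty)\to[0,\infty)$ be any continuous function. We determine
exactly when the Dirichlet problem for $u_t-\Delta u=f(u)$ on a smooth bounded
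domain $\Omega\subset\R^d$ is locally solvable for every non-negative initial
condition in $L^q(\Omega)$. The criterion is
$\limsup_{s\to\infty}s^{-(2+2q/d)}\int_0^sf<\infty$ when $1<q<\infty$, and
$\int_1^\infty s^{-(2+2/d)}f(s)\dd s<\infty$ when $q=1$. This removes the
monotonicity hypothesis from a theorem of Laister, Robinson, Sier\.z\k{e}ga and
Vidal-L\'opez. Both criteria are cases of a single condition, which we show to be
necessary and sufficient in every Orlicz space with a doubling Young function. When
it fails there are data that admit no local integral solution at all.

On $\R^d$ one further condition is needed, namely
$\limsup_{s\to0}s^{-2}\int_0^sf<\infty$.
\end{abstract}

\section{Introduction}

We study the local solvability of
\begin{equation}\label{nhe}
u_t-\Delta u=f(u),\qquad u(0)=u_0\ge0,
\end{equation}
for unbounded initial data. The equation is posed either on a smooth bounded domain
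$\Omega\subset\R^d$ containing the origin, with $u=0$ on $\partial\Omega$, or on
$\R^d$. Our only hypothesis on $f\colon[0,\infty)\to[0,\infty)$ is continuity. The
question is which such $f$ allow a local solution for every non-negative $u_0$ in a
given space.

For $f(u)=u^p$ and data in $L^q$ the answer goes back to Weissler \cite{W80}, Brezis
\& Cazenave \cite{BC} and Celik \& Zhou \cite{CZ}: one needs $p\le1+2q/d$ if $q>1$,
and $p<1+2/d$ if $q=1$. Laister, Robinson, Sier\.z\k{e}ga \& Vidal-L\'opez
\cite{LRSV} settled the question for all \emph{non-decreasing} $f$. Their necessary
and sufficient conditions are
\begin{equation}\label{old}
\limsup_{s\to\infty}\frac{f(s)}{s^{1+2q/d}}<\infty\quad(q>1),\qquad
\int_1^\infty s^{-(1+2/d)}\sup_{1\le t\le s}\frac{f(t)}{t}\dd s<\infty\quad(q=1).
\end{equation}
They asked what happens when $f$ is not monotone. They also asked whether the failure
of (\ref{old}) leads to stronger forms of non-existence, such as had been found in
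\cite{LRS} under a more restrictive growth condition.

Later work has gone in several directions. Laister \& Sier\.z\k{e}ga \cite{LS} studied
well-posedness in $L^1$ for monotone $f$, and Miyamoto \& Suzuki \cite{MS} carried
(\ref{old}) over to uniformly local spaces. Miyamoto \cite{Mi} showed that
$L\log^{d/2}L$ is the borderline space for $f(u)=u^{1+2/d}$. Sharp conditions on the
data for wider classes of $f$ are due to Fujishima \& Ioku \cite{FI}, Miyamoto \&
Suzuki \cite{MS} and Fujishima, Hisa, Ishige \& Laister \cite{FHIL}; there $f$ is
monotone and satisfies further structural conditions. In Orlicz spaces Fujishima, Hisa
\& Laister \cite{FHL} gave a sufficient condition for well-posedness in terms of the
Lipschitz modulus of $f$, and proved its sharpness for a class of rapidly growing
convex nonlinearities. We know of no earlier necessary and sufficient condition that
dispenses with monotonicity.

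Such a condition cannot be found by comparison with monotone functions. If $f$
consists of tall thin spikes then its largest non-decreasing minorant is zero, while
its smallest non-decreasing majorant can grow at any rate. We will see that the
heights of the spikes play no role and that only their areas matter.

Our main result (Theorem \ref{main}) concerns the Orlicz space $L^\Phi(\Omega)$ of any
doubling Young function $\Phi$. We prove that (\ref{nhe}) has a local solution,
bounded in $L^\Phi(\Omega)$, for all non-negative data in that space if and only if
\begin{equation}\label{K}
\limsup_{s\to\infty}\left(\frac{s}{\Phi(s)}\right)^{2/d}
\int_1^s\sigma^{-(2+2/d)}f(\sigma)\dd\sigma<\infty .
\end{equation}
With $\Phi(s)=s^q$ this becomes (Corollary \ref{Lq})
\[
\limsup_{s\to\infty}s^{-(2+2q/d)}\int_0^sf<\infty\quad(q>1),\qquad
\int_1^\infty s^{-(2+2/d)}f(s)\dd s<\infty\quad(q=1).
\]
For non-decreasing $f$ these conditions reduce to (\ref{old}), so the two criteria of
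\cite{LRSV} are cases of the one formula (\ref{K}). Moreover, when (\ref{K}) fails we
find data for which the integral form of (\ref{nhe}) has no non-negative solution that
is finite almost everywhere. This answers both of the questions above. Uniqueness is
not considered.

For non-existence we bound the mass produced by the source from below, using the
coarea formula. Existence is harder, since a solution may linger near a value at which
$f$ is huge. We show that locally the mass produced is controlled by a small power of
$\int f$, and by the first power wherever the solution resembles a Gaussian. A counting
argument then shows that the remaining regions are rare enough for the weaker bound to
suffice there.

Section \ref{local} contains the local bounds. In Section \ref{orlicz} we prove
non-existence and then existence in $L^\Phi(\Omega)$. Section \ref{lebesgue}
specialises to Lebesgue spaces and gives an example, Section \ref{whole} treats
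$\R^d$, and Section \ref{end} lists some questions that remain.

\section{Local bounds on the source term}\label{local}

We write $H=\partial_t-\Delta$, call $h$ caloric if $Hh=0$, and set
\[
F(s)=\int_0^sf(\sigma)\dd\sigma,\qquad\theta=\tfrac17 .
\]
For $z=(x,t)$ let $Q_r(z)=B_r(x)\times(t-r^2,t]$. The centre of a ball or cylinder is
omitted when it is the origin. We write $\partial_pQ$ for the parabolic boundary of a
cylinder $Q$, and $\avg_Q$ for the mean over $Q$.

In this section $f$ is smooth and non-negative on $\R$, and $u$ is a solution of
$Hu=f(u)$ that is smooth on the closure of the cylinder in question. Constants depend
only on $d$. Put
\[
\mu(Q)=\iint_Qf(u)\dd x\dd t,\qquad A(Q)=\int_{u(Q)}f(\sigma)\dd\sigma .
\]
Our aim is to bound $\mu$ in terms of $A$. That $A^{1/2}$ should be compared with
$|\nabla u|$ is familiar from the theory of flame propagation; see Caffarelli \&
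V\'azquez \cite{CV}.

The rescaled function $\omega^{-1}[u(x_0+rx,t_0+r^2t)-a]$ solves an equation of the
same type, with $A$ multiplied by $r^2\omega^{-2}$ and $\mu$ by $r^{-d}\omega^{-1}$.
Testing $H(u-h)=f(u)$ with a cut-off function gives
\begin{equation}\label{test}
\mu(Q_{r/2})\le Cr^d\sup_{Q_{3r/4}}|u-h|\qquad\text{for every caloric }h.
\end{equation}
The \emph{caloric replacement} of $u$ in $Q$ is the caloric function $h$ equal to $u$
on $\partial_pQ$. It satisfies $h\le u$.

\subsection{A bound for arbitrary solutions}

\begin{lemma}\label{steep}
Let $Q=B\times(t_1,t_2]$, with $B$ a ball. Let $w$ be the minimum of finitely many
functions $w_i\in C(\overline Q)\cap C^\infty(Q)$ such that $Hw_i\ge0$ and
$|\nabla w_i|\ge\gamma>0$ at the points of $Q$ where $w_i=w$. Suppose that $u\le w$ on
$\partial_pQ$, and that $I=[a,b]$ contains the values taken by $u$ on $\{u>w\}$. If
$\int_If\le\gamma^2$ then
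\[
u\le w+\gamma^{-2}|I|\int_If\qquad\text{in }Q.
\]
\end{lemma}

\begin{proof}
On $I$ define $\Theta(\sigma)=\sigma-\gamma^{-2}\int_a^\sigma(\int_s^bf)\dd s$. Then
\[
0\le\Theta'\le1,\qquad\Theta''=\gamma^{-2}f,\qquad
0\le\sigma-\Theta(\sigma)\le\gamma^{-2}|I|\int_If,
\]
so it is enough to prove that $\Theta(u)\le w$ on $\{u>w\}$. If not, then for small
$\eps>0$ the function $\Theta(u)-w-\eps(t-t_1)$ has a positive maximum over the closure
of this set. At the maximum point $u>w$, so this point lies in $Q$. Choose $i$ with
$w_i=w$ there. Then $\Theta'(u)\nabla u=\nabla w_i$ and $H\Theta(u)\ge\eps$. The first
relation gives $|\nabla u|\ge\gamma$, whence
$H\Theta(u)=f(u)\,(\Theta'(u)-\gamma^{-2}|\nabla u|^2)\le0$, a contradiction.
\end{proof}

The lower bound on the gradient can be dropped at the cost of a smaller power of $A$.

\begin{lemma}\label{touch}
Let $w$ be smooth on $\overline{Q_1}$, with all its space-time derivatives of orders
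one to three bounded by $1$. If $u\le w$ in $Q_1$, with equality at $(0,0)$, then
$Hw(0,0)\le CA(Q_1)^\theta$.
\end{lemma}

\begin{proof}
Write $A=A(Q_1)$ and $g=Hw(0,0)\le d+1$. We assume that $g>0$ and prove that
$A\ge cg^7$. Let $k=g/(8d+4)$, and let $P_0$ be the Taylor polynomial of $w$ at the
origin of parabolic degree two. For $r=cg$, with $c$ small, we have
$w\le P_0+\frac k2(|x|^2-t)$ in $Q_{2r}\subset Q_1$. Put
\[
P=P_0+\lambda\,(|x|^2-t-\tfrac12r^2),\qquad\beta=\tfrac12\lambda r^2,
\]
where $\lambda=2k$ if the matrix $D^2P_0+2k\,\mathrm{Id}$ is positive definite and
$\lambda=k$ otherwise. Then $HP\ge g/2$, $\beta$ is comparable to $g^3$, and
\[
u-P\le\tfrac\lambda2(r^2-|x|^2+t)\quad\text{in }Q_{2r},\qquad(u-P)(0,0)=\beta .
\]
In particular $u\le P$ on $\overline{Q_{2r}}\setminus Q_r$.

Suppose first that $\lambda=k$. After a rotation, $P$ is the sum of a concave function
of $x_1$ and a function of the other variables. Let $\xi$ maximise the former over
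$[-r,r]$, and set $\gamma=\beta/4r$. Apply Lemma \ref{steep} in $Q_r$ to
$P+\gamma(2r-|x_1-\xi|)$, with an interval $I\subset u(\overline{Q_1})$ of length at
most $C$. Either $A>\gamma^2$ or $\beta\le\beta/2+CA\gamma^{-2}$. Since $\gamma$ is
comparable to $g^2$, both alternatives give $A\ge cg^7$.

Now suppose that $\lambda=2k$, so that $D^2P\ge2k\,\mathrm{Id}$ and
$P_t=HP+\Delta P>0$. For $b\in(0,\beta)$ let $z_b=(x_b,t_b)\in Q_r$ be a point of
earliest time at which $u-P=b$, and set
\[
\sigma_b=b+\min_{x\in\R^d}P(x,t_b).
\]
Since $t_b$ is non-decreasing in $b$, we have $\sigma_{b'}-\sigma_b\ge b'-b$ for
$b'>b$. The set of all $\sigma_b$ therefore has outer measure at least $\beta$. We
claim that each $\sigma_b$ lies in an interval on which the mean of $f\chi_{u(Q_1)}$ is
at least $cg^3$. Given this, the Hardy--Littlewood maximal inequality yields
$\beta\le CAg^{-3}$, so that $A\ge cg^6\ge c'g^7$.

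To prove the claim let $\gamma=|\nabla P(z_b)|\le C$. We have
$0\le u(z_b)-\sigma_b\le\gamma^2/4k$, and $u\le P+b$ in $Q_{2r}\cap\{t\le t_b\}$. If
$\gamma=0$ then $f(\sigma_b)=Hu(z_b)\ge g/2$. In particular $u$ is not constant, and a
short subinterval of $u(Q_1)$ will do. If $\gamma>0$, take $\rho=cg\gamma\le r$ and
\[
\tilde w=P+b+k\,(|x-x_b|^2+t_b-t-\rho^2).
\]
For $c$ small we have $H\tilde w\ge0$ and $|\nabla\tilde w|\ge\gamma/2$ in
$Q_\rho(z_b)$. Also $u\le\tilde w$ on $\partial_pQ_\rho(z_b)$, while
$u-\tilde w=k\rho^2$ at $z_b$. The values of $u$ on $\{u>\tilde w\}$ lie in
$I=\{\sigma\in u(\overline{Q_1}):|\sigma-u(z_b)|\le C\gamma\rho\}$. Lemma \ref{steep}
forces
\[
\int_If\ge\min(\gamma^2/4,\,ck\gamma\rho)\ge cg^2\gamma^2 .
\]
Since $I$ and $\sigma_b$ lie in an interval of length $C\gamma^2/g$, the claim follows.
\end{proof}

In $Q_R$ we measure the distance to the parabolic boundary by
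$\delta(x,t)=\min(R-|x|,\sqrt{R^2+t})$.

\begin{lemma}\label{layer}
Let $\frac12\le R\le1$ and let $h$ be the caloric replacement of $u$ in $Q_R$. Suppose
that $u-h\le E\le\omega$ in $Q_R$, and that the oscillation of $h$ on
$Q_{\delta(z)/2}(z)$ is at most $\omega$ whenever $\delta(z)\le\ell$. Then
\[
u-h\le C\left(A(Q_R)^\theta\omega^{1-2\theta}+E\ell^{-2\theta}\right)\delta^{2\theta}
\qquad\text{in }Q_R.
\]
If $\ell\ge1$ then the term containing $E$ can be omitted.
\end{lemma}

\begin{proof}
Let $\zeta_1=(R^2-|x|^2)^{2\theta}$, $\zeta_2=(R^2+t)^\theta$ and
$\zeta=\min(\zeta_1,\zeta_2)$, which is comparable to $\delta^{2\theta}$. Since $f(u)$
is bounded, $u-h$ is at most a multiple of $\min(R^2-|x|^2,R^2+t)$. So $(u-h)/\zeta$
attains its maximum $k$ at some $z\in Q_R$. Write $\delta=\delta(z)$.

If $\delta>\ell$ then $k\le CE\ell^{-2\theta}$. Otherwise choose $i$ with
$\zeta_i(z)=\zeta(z)$. The function $w=h+k\zeta_i$ touches $u$ from above at $z$, and
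direct calculation gives $Hw(z)\ge ck\delta^{2\theta-2}$. Since
$k\delta^{2\theta}\le C\omega$, interior estimates for $h$ show that
$|\partial_x^\alpha\partial_t^jw|\le C\omega\delta^{-|\alpha|-2j}$ on
$Q_{\delta/4}(z)$ for $1\le|\alpha|+j\le3$. The rescaled form of Lemma \ref{touch} now
gives $k\delta^{2\theta}/\omega\le C(A(Q_R)\delta^2/\omega^2)^\theta$.
\end{proof}

Taking $R=\ell=1$, rescaling and using (\ref{test}), we obtain the first of our two
bounds on $\mu$.

\begin{corollary}\label{power}
If the oscillation of $u$ on $Q_r$ is at most $\omega$, and $h$ is its caloric
replacement in $Q_r$, then
\[
\sup_{Q_r}(u-h)+r^{-d}\mu(Q_{r/2})\le
C\omega\left(\frac{r^2A(Q_r)}{\omega^2}\right)^\theta .
\]
\end{corollary}

\begin{corollary}\label{mean}
There is an $\eps_1>0$ such that if $u\ge0$ in $Q_r$ and $r^2F(s)\le\eps_1s^2$ for
$0\le s\le\sup_{Q_r}u$, then $\sup_{Q_{r/2}}u\le C\avg_{Q_r}u$.
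\end{corollary}

\begin{proof}
Take $r=1$, let $z\in Q_1$ maximise $\delta^{d+2}u$, and let $h$ be the caloric
replacement of $u$ in $Q'=Q_{\delta(z)/2}(z)$. Since $u\le2^{d+2}u(z)$ in $Q'$,
Corollary \ref{power} with $\omega=\sup_{Q'}u$ gives
$u(z)\le h(z)+C\eps_1^\theta u(z)$. For small $\eps_1$ it follows that
$u(z)\le2h(z)\le C\avg_{Q'}h\le C\delta(z)^{-d-2}\avg_{Q_1}u$.
\end{proof}

\subsection{A linear bound near planes and paraboloids}

The next two proofs use successive approximation by caloric functions, in the spirit
of Caffarelli's perturbation method \cite{Caf}.

\begin{lemma}\label{plane}
There is an $\eps_2\in(0,\frac12)$ such that if $|u-x_1|\le\eps_2$ in $Q_1$ then
$\mu(Q_{1/2})\le CA(Q_1)$.
\end{lemma}

\begin{proof}
Write $A=A(Q_1)$. If $A=0$ then $f(u)=0$, since $u$ is not constant. By (\ref{test})
we may therefore assume that $0<A\le A_0$ for a small constant $A_0$. Set
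$E_j=4^{-j}\eps_2$, $R_0=1$ and $R_{j+1}=R_j-2^{-j-4}$, so that $R_j>7/8$. Suppose that
$h_j$ is caloric and
\begin{equation}\label{ind}
|u-h_j|\le E_j,\qquad|\nabla(h_j-x_1)|\le\tfrac14(1-2^{-j})
\qquad\text{in }\overline{Q_{R_j}};
\end{equation}
for $j=0$ we take $h_0=x_1$. We show that if $E_j\ge96A$, then (\ref{ind}) holds at the
next index with $h_{j+1}=h$, the caloric replacement of $u$ in $Q_{R_j}$.

The maximum principle gives $|h-h_j|\le E_j$, and so
$|\nabla(h-h_j)|\le C_1E_j/\delta$. Since $\delta\ge2^{-j-4}$ on $Q_{R_{j+1}}$, the
required gradient bound follows if $\eps_2$ is small. It also follows that
$|\nabla h|\ge\frac12$ in the cylinder $Q'=\{\delta>4C_1E_j\}$.

Since $|\nabla h_j|\le2$ we have $|\partial_th_j|=|\Delta h_j|\le C/\delta$, so the
oscillation of $h$ on $Q_{\delta(z)/2}(z)$ is at most $2E_j+C\delta(z)$. For $n\ge1$,
Lemma \ref{layer} with $E=2E_j$, $\ell=nE_j$ and $\omega=CnE_j$ gives
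\[
u-h\le C(A^\theta n^{1-2\theta}+n^{-2\theta})E_j\qquad\text{in }Q_{R_j}\setminus Q'.
\]
We fix $n$ large and then $A_0\le\frac14$ small, independently of $j$, so that this is
at most $E_j/8$. Lemma \ref{steep} in $Q'$, with $w=h+E_j/8$ and $|I|\le3$, now shows
that $u-h\le E_j/8+12A\le E_{j+1}$ throughout $Q_{R_j}$.

Hence (\ref{ind}) holds for some $j$ with $E_j<96A$, and (\ref{test}) completes the
proof.
\end{proof}

\begin{lemma}\label{parab}
There is an $\eps_3>0$ with the following property. Let $a\in\R$, $p\in\R^d$,
$\beta\ge0$ and $\omega=|p|r+\beta r^2>0$. If
\[
\left|u-a-p\cdot x+\beta(|x|^2+2dt)\right|\le\eps_3\omega\qquad\text{in }Q_r,
\]
then $\mu(Q_{r/2})\le Cr^{d+2}A(Q_r)/\omega$.
\end{lemma}

\begin{proof}
Take $r=1$ and put $b=(6d+6)/\eps_2$. If $|p|\ge b\beta$ and $\eps_3\le\eps_2/4$, then
Lemma \ref{plane} applies to $(u-a)/|p|$ after a rotation. We may therefore normalise
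so that $\beta=1$ and $|p|\le b$.

Let $\rho\le\frac18$ and $\eps\le\rho^2$ be small constants, to be chosen in that
order. Say that a solution in $Q_1$ has \emph{type $n$} if $|u-P|\le2^{-n}\eps$ in
$Q_1$ for some caloric polynomial
\[
P=a+p\cdot x-Bx\cdot x-2(\tr B)t,\qquad|p|\le b,\quad
\|B-\mathrm{Id}\|\le\tfrac12(1-2^{-n}),
\]
with $B$ symmetric. Our solution has type $0$ if $\eps_3(1+b)\le\eps$. We claim that
for any $u$ of type $n$ there are at most $C_2\rho^{-2}$ cylinders
$Q_\rho(z_i)\subset Q_1$ such that each function $\rho^{-2}u(x_i+\rho x,t_i+\rho^2t)$
has type $n+1$, and
\begin{equation}\label{step}
\mu(Q_{1/2})\le C_32^{n/\theta}A(Q_1)+\sum_i\mu(Q_{\rho/2}(z_i)),\qquad
\sum_iA(Q_\rho(z_i))\le C_2A(Q_1).
\end{equation}
Here $C_2$ depends only on $d$, and $C_3$ only on $d$, $\rho$ and $\eps$.

If $A(Q_1)^\theta\ge2^{-n}\eps\rho^3$ then no cylinders are needed, because
$\mu(Q_{1/2})\le C$ by (\ref{test}). Otherwise the caloric replacement $h$ in $Q_1$
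satisfies $|u-h|\le C2^{-n}\eps\rho^3$ by Corollary \ref{power}, and
$|h-P|\le2^{-n}\eps$ by the maximum principle. Cover $Q_{1/2}$ by cylinders
$Q_{\rho/2}(z)$, where $z\in Q_{5/8}$ runs over a grid with spacings comparable to
$\rho$ in space and $\rho^2$ in time. Let $P_z$ be the Taylor polynomial of $h$ at $z$
of parabolic degree two. It is caloric, and interior estimates for $h-P$ give
\[
|u-P_z|\le C2^{-n}\eps\rho^3\le2^{-n-1}\eps\rho^2\quad\text{in }Q_\rho(z),\qquad
\|D^2(P_z-P)\|\le C2^{-n}\eps\le2^{-n-1}.
\]
If $|\nabla h(z)|\ge b\rho$ then Lemma \ref{plane} applies in $Q_\rho(z)$ and gives
$\mu(Q_{\rho/2}(z))\le CA(Q_1)$. Let $z_i$ be the remaining grid points; at these the
rescaled solution has type $n+1$. They satisfy $|\nabla P(z_i)|\le C\rho$, so $x_i$ is
within $C\rho$ of the critical point $x_*$ of $P(\cdot,0)$. There are thus at most
$C\rho^{-2}$ of them, and
\[
u=P(x_*,0)-2(\tr B)t_i+O(\rho^2)\qquad\text{in }Q_\rho(z_i).
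\]
Since $2\tr B\ge d$, the overlap of the intervals $u(Q_\rho(z_i))$ is bounded in terms
of $d$. This proves (\ref{step}).

We also require of $\rho$ that $2^{1/\theta}C_2\rho^d\le\frac12$. Applying (\ref{step})
through $m$ generations, with the appropriate rescaling, gives
\[
\mu(Q_{1/2})\le C_3A(Q_1)\sum_{n<m}(2^{1/\theta}C_2\rho^d)^n
+C(C_2\rho^d)^m\sup_{Q_1}f(u),
\]
where the last term comes from the total volume of the final generation. Now let
$m\to\infty$.
\end{proof}

\section{Initial data in $L^\Phi(\Omega)$}\label{orlicz}

From now on $\Phi\colon[0,\infty)\to[0,\infty)$ is a \emph{doubling Young function}: it
is convex, it vanishes at zero and nowhere else, and $\Phi(2s)\le D\Phi(s)$ for all $s$
and some constant $D$. The function
\[
\phi(s)=\Phi(s)/s,\qquad\phi(0)=\phi(0+),
\]
is then continuous and non-decreasing. The space $L^\Phi(\Omega)$ consists of those $v$
with $\int_\Omega\Phi(|v|)<\infty$. Because $\Phi$ is doubling, boundedness and
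convergence to zero in norm are equivalent to the same properties of this integral.

Let $S(t)$ be the Dirichlet heat semigroup and $K_\Omega$ its kernel. We use the notion
of solution in \cite{LRSV,QS}.

\begin{definition}
A \emph{local integral solution} of (\ref{nhe}) is a measurable function
$u\colon\Omega\times[0,T)\to[0,\infty]$, for some $T>0$, such that almost everywhere
\begin{equation}\label{mild}
u(t)=S(t)u_0+\int_0^tS(t-s)f(u(s))\dd s<\infty .
\end{equation}
Equation (\ref{nhe}) has the \emph{local existence property in $L^\Phi(\Omega)$} if each
non-negative $u_0\in L^\Phi(\Omega)$ admits such a solution that is essentially bounded
in time with values in $L^\Phi(\Omega)$.
\end{definition}

\subsection{A condition that excludes local integral solutions}\label{non}

In this subsection $\Omega=\R^d$ is also allowed. By a \emph{minorant} we mean a smooth
function $g$, compactly supported in $(0,\infty)$, with $0\le g\le f$. We write
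$G(s)=\int_0^sg$.

\begin{lemma}\label{compare}
Let $u$ be a local integral solution on $[0,T)$. Then
$u\in L^\infty((0,T');L^1(B))$ for every $T'<T$ and every ball $B\Subset\Omega$. If $g$
is a minorant and $W$ is the solution of the Dirichlet problem for $HW=g(W)$ with
bounded data $0\le W(0)\le u_0$, then $W\le u$ almost everywhere.
\end{lemma}

\begin{proof}
Choose $(x_0,t_0)$ with $t_0>T'$ at which (\ref{mild}) holds. The semigroup property
gives $[S(t_0-t)u(t)](x_0)\le u(x_0,t_0)$ for almost every $t<T'$. The first statement
follows because $K_\Omega$ is positive and continuous. Likewise $f(u)$ is locally
integrable, and so $Hu=f(u)$ in the sense of distributions.

Kato's inequality states that $Hz_+\le\chi_{\{z>0\}}Hz$ whenever $z$ and $Hz$ are
locally integrable. With $z=W-u$ and $\lambda=\|g'\|_\infty$ it gives
\[
Hz_+\le\chi_{\{z>0\}}(g(W)-g(u))\le\lambda z_+ .
\]
Moreover $z_+\le W-S(t)W(0)\le\|g\|_\infty\int_0^tS(s)1\dd s$, which is bounded and
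tends uniformly to zero at the parabolic boundary. The maximum principle, applied to
mollifications of $\e^{-\lambda t}z_+$, gives $z_+=0$.
\end{proof}

The next lemma is a quantitative version of the spreading subsolution of Aronson \&
Weinberger \cite{AW}.

\begin{lemma}\label{front}
Let $g$ be a minorant and let $r,s>0$ satisfy $r^2G(s)\ge128d^2s^2$. There is a
$b\in(0,s]$ with $G(b)\ge G(s)/2$ for which the following holds. If $W\ge0$ is a
bounded solution of $HW=g(W)$ and $W(t_0)\ge b$ on $B_r(x_0)$, then
$W(t_0+r\ell)\ge b$ on $B_\ell(x_0)$ for every $\ell>0$ with
$B_{r+\ell}(x_0)\subset\Omega$.
\end{lemma}

\begin{proof}
Put $\kappa=G(s)/4s$ and let $b$ maximise $G(\sigma)-2\kappa\sigma$ over $[0,s]$. Then
$G(b)\ge G(s)/2$ and $G(b)-G(\sigma)\ge2\kappa(b-\sigma)$ for $0\le\sigma\le b$; in
particular $g(b)\ge2\kappa$. Let $Y''=\kappa-g(Y)$, with $Y(0)=b$ and $Y'(0)=0$. Until
it reaches zero, $Y$ decreases and
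\[
2\kappa(b-Y)\le(Y')^2=2[G(b)-G(Y)-\kappa(b-Y)]\le2G(s).
\]
It therefore vanishes at some $\xi_0\le\sqrt{2b/\kappa}<r/2$. Redefine $Y$ to be $b$ on
$(-\infty,0]$ and $0$ on $[\xi_0,\infty)$, and set
\[
w(x,t)=Y\big(|x-x_0|-r/2-(t-t_0)/r\big).
\]
Where $0<w<b$ we have $|x-x_0|\ge r/2$, and so
$Hw-g(w)\le-\kappa+2dr^{-1}\sqrt{2G(s)}\le0$. The profile $Y$ is $C^1$ at $0$ and has a
convex corner at $\xi_0$. Hence $w$ is a weak subsolution, and $W\ge w$.
\end{proof}

We can now prove a necessary condition on the data. For $f(u)=u^{1+2/d}$ it is a
logarithmic bound of the type found by Baras \& Pierre \cite{BP} and Hisa \& Ishige
\cite{HI}; Torebek \cite{T} has derived that bound by following the growth of mass
through successive scales. We follow the mass too. In place of a pointwise lower bound
on $f$ we combine the coarea formula with an isoperimetric inequality, a device
familiar from the work of Talenti \cite{Tal}.

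\begin{proposition}\label{necessary}
There are $c_*,C>0$, depending only on $d$, with the following property. For every
local integral solution $u$ there exist $\rho_0,s_0>0$ such that if $u_0\ge s$ on
$B_\rho$, with $\rho\le\rho_0$ and $c_*s>s_0$, then
\[
\int_{s_0}^{c_*s}\sigma^{-(2+2/d)}f(\sigma)\dd\sigma\le C(s\rho^d)^{-2/d}.
\]
\end{proposition}

\begin{proof}
It is enough to prove this for every minorant $g$ in place of $f$, with $\rho_0$ and
$s_0$ independent of $g$. Let $k=k(d)\ge1$ be an integer to be chosen. Fix $r_*$ with
$B_{2^{k+3}r_*}\subset\Omega$ and $32r_*^2\le T$, and let $\rho_0=r_*/4$. Set
$r_j=2^j\rho$ and $t_j=r_j^2$, and define $J$ by $r_*\le r_J<2r_*$.

Let $\chi$ be the characteristic function of the union of the sets
\[
Z_j=B_{2^kr_j}\times(t_j,t_{j+1}],\qquad1\le j\le J.
\]
Let $W$ and $w$ solve the Dirichlet problems for $HW=g(W)$ and $Hw=\chi g(w)$, both
with data $s\chi_{B_\rho}$. Then $w\le W\le u$. Define
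\[
m_j=s|B_\rho|+\int_0^{t_j}\!\!\int_\Omega\chi g(w),
\]
so that $m_j=m_0$ for $j\le1$ and $\int_\Omega w(t)\le m_j$ for $t\le t_j$.

We use van den Berg's bound \cite{vdB}, in the form quoted in \cite[Section 2]{LRSV}:
\[
K_\Omega(x,y;t)\ge\e^{-d^2\pi^2t/4\ell^2}(4\pi t)^{-d/2}\e^{-|x-y|^2/4t}
\]
whenever the segment $[x,y]$ lies in $\Omega$ at distance at least $\ell$ from
$\partial\Omega$. The mass $m_{j-k}$ is released inside $B_{r_j}$ by time $t_j/4$.
Hence for $1\le j\le J$
\begin{equation}\label{low}
w\ge\sigma_j:=c_1m_{j-k}r_j^{-d}\qquad\text{in }B_{r_j}\times[t_j,t_{j+1}],
\end{equation}
where $c_1=c_1(d)$ does not depend on $k$. We define $c_*$ by $\sigma_1=c_*s$.

By Lemma \ref{compare} there is an $s_*$, depending only on $u$ and $r_*$, that bounds
the mean of $W(t)$ over $B_{r_*}$ for $0<t\le T/2$. Thus $\sigma_J\le s_*$. If $j<J$
and $r_j^2G(\sigma_j)\ge128d^2\sigma_j^2$, then Lemma \ref{front} with $\ell=r_*$ shows
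that the corresponding $b$ is at most $s_*$. In that case
$\sigma_j^2\le r_*^2G(\sigma_j)\le2r_*^2F(s_*)$. We fix
$s_0>\max(s_*,r_*\sqrt{2F(s_*)})$, so that
\begin{equation}\label{nofront}
r_j^2G(\sigma_j)<128d^2\sigma_j^2\qquad\text{if }1\le j<J\text{ and }\sigma_j\ge s_0 .
\end{equation}
Since $\sigma_{j+1}\ge2^{-d}\sigma_j$, the intervals $I_j=[2^{-d}\sigma_j,\sigma_j]$
with $j$ as in (\ref{nofront}) cover $[s_0,c_*s]$. It remains to sum
$X_j=\int_{I_j}\sigma^{-(2+2/d)}g(\sigma)\dd\sigma$ over these $j$.

Consider first those $j$ for which $m_{j+1}>2m_{j-k}$. By (\ref{nofront}),
$X_j\le Cr_j^{-2}\sigma_j^{-2/d}=Cm_{j-k}^{-2/d}$. If $j$ and $j'\ge j+k+1$ are two such
indices then $m_{j'-k}>2m_{j-k}$. These terms therefore sum to at most $Cm_0^{-2/d}$.

Now suppose that $m_{j+1}\le2m_{j-k}$. For $\sigma$ in the interior of $I_j$ and
$t\in(t_j,t_{j+1})$, the set $\{w(t)>\sigma\}$ contains $B_{r_j}$ and has measure at most
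$m_{j+1}/\sigma\le2^{d+1}r_j^d/c_1$. We choose $k$ so that this is at most
$\frac12|B_{2^kr_j}|$. By the relative isoperimetric inequality the perimeter of this
set in $B_{2^kr_j}$ is at least $cr_j^{d-1}$. With $g_j=g\chi_{I_j}$ and
$A_j=\int g_j$, the coarea formula gives
\[
\iint_{Z_j}g_j(w)|\nabla w|\ge cA_jr_j^{d+1}.
\]
On the other hand, we may multiply the equation for $w$ by $\int_0^wg_j$, which lies in
$[0,A_j]$, and integrate over $\Omega\times(0,t_{j+1})$. This gives
$\iint_{Z_j}g_j(w)|\nabla w|^2\le A_jm_{j+1}$. Since
$\iint_{Z_j}g_j(w)\le m_{j+1}-m_j$, the Cauchy--Schwarz inequality yields
\[
A_jr_j^{2d+2}\le Cm_{j+1}(m_{j+1}-m_j).
\]
As $\sigma_j\ge cm_{j+1}r_j^{-d}$, we conclude that
$X_j\le C(m_{j+1}-m_j)\,m_{j+1}^{-(1+2/d)}$. These terms sum to at most
$C\int_{m_0}^\infty m^{-(1+2/d)}\dd m=C'm_0^{-2/d}$.
\end{proof}

\begin{theorem}\label{nonexist}
Let $f\colon[0,\infty)\to[0,\infty)$ be continuous and suppose that (\ref{K}) fails.
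Then for some non-negative $u_0\in L^\Phi(\Omega)$ equation (\ref{nhe}) has no local
integral solution.
\end{theorem}

\begin{proof}
As in \cite{LRSV}, we build $u_0$ from characteristic functions of shrinking balls.
Since $\phi$ is doubling, there are $s_k\to\infty$ with
\[
\int_1^{c_*s_k}\sigma^{-(2+2/d)}f(\sigma)\dd\sigma\ge(4^k\phi(s_k))^{2/d}.
\]
Let $\rho_k^d=2^{-k}/\Phi(s_k)$, and let $u_0=\sup_ks_k\chi_{B_{\rho_k}}$ on $\Omega$.
Then $\int_\Omega\Phi(u_0)\le|B_1|\sum_k2^{-k}<\infty$. If there were a solution,
Proposition \ref{necessary} would give
$(4^k\phi(s_k))^{2/d}\le C'+C(2^k\phi(s_k))^{2/d}$ for all large $k$. This is
impossible, since $\phi(s_k)\ge\phi(1)>0$.
\end{proof}

\subsection{An a priori bound}

Let $\Gamma(x,t)=(4\pi t)^{-d/2}\e^{-|x|^2/4t}$. The set $\{m\Gamma>\sigma\}$ has
space-time measure $c(m/\sigma)^{1+2/d}$, and so
\[
\int_0^\infty\!\!\int_{\R^d}f(m\Gamma)\dd x\dd t
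=c'm^{1+2/d}\int_0^\infty\sigma^{-(2+2/d)}f(\sigma)\dd\sigma .
\]
This explains the integral in (\ref{K}). The following proposition is a substitute for
this identity that holds for solutions of the nonlinear equation on $\R^d$.

To deal with large data we reduce the weight given to moderate values. For
$N=2^{k_0}$, with $k_0\ge0$ an integer, set
\[
\psi_N(s)=\phi(s)\min\{1,\max(s,1)/N\},\qquad\Psi_N(s)=s\psi_N(s).
\]
Then $\psi_N$ is continuous and non-decreasing, $\phi/N\le\psi_N\le\phi$,
$\psi_N=\phi$ on $[N,\infty)$, and $\psi_N(2s)\le D\psi_N(s)$. Also $\Psi_N\to0$
pointwise as $N\to\infty$.

\begin{proposition}\label{apriori}
Let $f\ge0$ be smooth with compact support in $(0,\infty)$, and put
$b_k=2^{-k(2+2/d)}F(2^k)$. Suppose that for some $K,\Lambda>0$
\begin{equation}\label{hyp}
\sum_{k=0}^jb_k\le K\phi(2^j)^{2/d}\quad(j\ge0),\qquad
F(s)\le\Lambda s^2\quad(0\le s\le N).
\end{equation}
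There are positive constants $M_0(d,D,K)$, $c_0(d,D)$ and $C(d,D)$ with the following
property. If $u_0\ge0$ is bounded with compact support, $0<M\le M_0$ and
$\int\Psi_N(u_0)\le M/4$, then the solution of (\ref{nhe}) on $\R^d$ satisfies
\[
\int_0^t\!\!\int\psi_N(u)f(u)\le M,\qquad\int\Psi_N(u(t))\le CM,\qquad
\Psi_N(\|u(t)\|_\infty)\le CMt^{-d/2}
\]
for $0<t\le c_0/\Lambda$.
\end{proposition}

\begin{proof}
We drop the subscript $N$ and assume that $u_0\ne0$. Constants $c$ and $C$ depend only
on $d$ and $D$. For $\tau\le c_0/\Lambda$ define measures on $\R^d\times[0,\tau]$ by
\[
\nu=u_0\dd x\otimes\delta_{t=0}+f(u)\dd x\dd t,\qquad\hat\nu=\psi(u)\nu,
\]
where $u=u_0$ at $t=0$. Thus $u$ is the heat potential $\Gamma*\nu$. Suppose that
\begin{equation}\label{boot}
\hat\nu(\R^d\times[0,\tau])\le M,\qquad
\sup_{0<t\le\tau}t^{d/2}\Psi(\|u(t)\|_\infty)\le M^{1/2}.
\end{equation}
This is true for small $\tau$, and both left-hand sides are continuous in $\tau$. We
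will show that they are then at most $M/2$ and $CM$ respectively. For $M_0$ small it
follows that (\ref{boot}) holds up to $\tau=c_0/\Lambda$. Together with (\ref{modular})
below, this proves the proposition.

\medskip\noindent\emph{Step 1: level sets.}
For $\sigma>0$, the potential of the restriction of $\nu$ to $\{u\le\sigma\}$ is at most
$\min(u,\sigma+t\|f\|_\infty)$, and so it is caloric wherever it exceeds $\sigma$. By
the maximum principle,
\begin{equation}\label{trunc}
\Gamma*(\chi_{\{u\le\sigma\}}\nu)\le\sigma .
\end{equation}
Hence $\int(u(t)-\sigma)_+\le\nu\{u>\sigma\}$ for $t\le\tau$ and $\sigma\ge0$. We
integrate this against the Stieltjes measure $\mathrm d\psi(\sigma)$, including an atom
$\psi(0)$ at zero. Since $\int_0^s\psi\ge\Psi(s)/2D$, the result is
\begin{equation}\label{modular}
\int\Psi(u(t))\le2DM .
\end{equation}
We also note that (\ref{hyp}) implies
\begin{equation}\label{Fbound}
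F(s)\le CKs^2\Psi(s)^{2/d}\qquad(s\ge N).
\end{equation}

\medskip\noindent\emph{Step 2: a covering.}
Let $\kappa=\kappa(d,D)\le\frac1{16}$ be the constant fixed in Step 3. For each
\emph{scale} $\ell=2^{-j}\sqrt\tau$, $j\ge0$, cover $\R^d\times(\ell^2/4,\ell^2]$ by
cylinders $Q=Q_{\kappa\ell}(x_Q,t_Q)$ whose centres form a grid in this slab. We write
$\lambda Q=Q_{\lambda\kappa\ell}(x_Q,t_Q)$. The cylinders $4Q$ lie in
$\{\ell^2/8<t\le\ell^2\}$, and we choose the grid so that they have bounded overlap. Let
$U=U_Q$ be the least number $2^k$, $k\in\mathbb Z$, with $u\le U$ on $2Q$, and put
\[
E_Q=\Psi(U)\ell^d,\qquad A_Q=\ell^2F(U)/U^2 .
\]

By (\ref{hyp}), (\ref{boot}) and (\ref{Fbound}), Corollary \ref{mean} applies in $4Q$
when $c_0$ and $M_0$ are small. So for some $c_1>0$
\begin{equation}\label{avg}
\avg_{4Q}\,(u-c_1U)_+\ge c_1U .
\end{equation}
In particular $\Psi(U)\le C\avg_{4Q}\Psi(u)$. With $\nu_k=\nu\{u>c_12^k\}$, Step 1 now
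gives
\begin{equation}\label{count}
\sum_{Q\text{ of scale }\ell}E_Q\le CM,\qquad
\#\{Q\text{ of scale }\ell:U_Q=2^k\}\le\frac{C\nu_k}{2^k\ell^d}.
\end{equation}
The first of these inequalities improves the second bound in (\ref{boot}) to $CM$.

It remains to estimate $\sum_Q\hat\nu(Q)$. Corollary \ref{power} in $2Q$ gives
\begin{equation}\label{crude}
\hat\nu(Q)\le CE_QA_Q^\theta .
\end{equation}
If $U\le N$ then $A_Q\le\Lambda\ell^2$. By (\ref{count}) and (\ref{crude}), such
cylinders contribute at most $Cc_0^\theta M$ in total.

From now on we consider only cylinders with $U>N$. Let $L=L_Q$ be the power of two with
$C_0M/E_Q\le L<2C_0M/E_Q$. By (\ref{count}) we can choose $C_0=C_0(d,D)\ge1$ so that $L$
is always as large as the arguments below require. By (\ref{Fbound}), for $M_0$ small,
\begin{equation}\label{AQ}
A_Q\le CK(M/L)^{2/d}\le L^{-2/d}.
\end{equation}
Set
\[
n=\log_2D,\qquad\alpha=\frac{\theta}{d(n+1)},\qquad\eta=L^{-\alpha},\qquad
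R=(32\log L)^{1/2},
\]
\[
Z=B_{R\ell}(x_Q)\times[0,\ell^2],\qquad Z_y=B_{2\eta^2\ell}(y)\times[0,\eta^4\ell^2].
\]
We call $Q$ \emph{regular} if $\hat\nu(Z\setminus Z_y)\le\eta^{n+1}M/L$ for some
$y\in B_{R\ell}(x_Q)$.

\medskip\noindent\emph{Step 3: a linear bound on regular cylinders.}
We show that a regular cylinder satisfies
\begin{equation}\label{fine}
\hat\nu(Q)\le CL^\alpha E_QA_Q .
\end{equation}
Since $\psi(\eta U)\ge\eta^n\psi(U)/D$ and $M\le LE_Q$, the measure
$\nu'=\chi_{\{u>\eta U\}}\nu$ satisfies
\[
\nu'\le D\eta^{-n}U\ell^d(L/M)\,\hat\nu .
\]
Let $v$ be the potential of the part of $\nu'$ in $Z\cap Z_y$. On $4Q$ the difference
$u-v\ge0$ is the sum of three potentials. That of $\nu-\nu'$ is at most $\eta U$, by
(\ref{trunc}). That of the part of $\nu'$ outside $Z$ is at most
$C\eta^{-n}UL\e^{-R^2/16}\le C\eta U$. The third comes from the part of $\nu'$ in
$Z\setminus Z_y$, which has mass at most $D\eta U\ell^d$. Therefore
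\[
\avg_{4Q}\,(u-v)\le C\eta U .
\]

Let $g(x,t)=\nu'(Z\cap Z_y)\,\Gamma(x-y,t)$. On $4Q$ we have $v=(1+O(R^2\eta^2))g$, and
so $|v-g|\le\eta g$. With (\ref{avg}) this gives $\sup_{4Q}g\ge cU$. The oscillation of
$\log g$ on $4Q$ is at most $C(d)\kappa R^2$, and we fix $\kappa$ so that this is at most
$\frac\alpha4\log L$. Then
\begin{equation}\label{glow}
g\ge c\eta^{1/4}U\qquad\text{on }4Q.
\end{equation}
On $2Q$ we have $g\le2v\le2U$, so $\avg_{2Q}|u-g|\le C\eta U$. By Corollary \ref{power}
and (\ref{AQ}), the caloric replacement $h$ of $u$ in $2Q$ satisfies
$|u-h|\le C\eta U$. The interior estimate for the caloric function $h-g$ now gives
\begin{equation}\label{close}
|u-g|\le C\eta U\qquad\text{on }\tfrac32Q.
\end{equation}

Let $r=\eta^{1/4}\ell$ and $z'=(x',t')\in\overline Q$, so that
$Q_r(z')\subset\frac32Q$. Put $p=(y-x')/2t'$, $\beta=1/4t'$ and
$\omega=|p|r+\beta r^2$. Then $\frac14\eta^{1/2}\le\omega\le CR\eta^{1/4}$, and expanding
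the Gaussian gives
\[
g(x'+x,t'+t)=g(z')\left[1+p\cdot x-\beta(|x|^2+2dt)+O(\omega^2)\right],
\qquad(x,t)\in Q_r .
\]
By (\ref{glow}) and (\ref{close}), $u$ has the same expansion with $O(\omega^2)$ replaced
by $O(\omega^2+\eta^{1/4}\omega)$. This error is at most $\eps_3\omega$, since $L$ is
large. Lemma \ref{parab} therefore gives
\[
\mu(Q_{r/2}(z'))\le\frac{Cr^{d+2}F(U)}{g(z')\omega}\le\frac{Cr^{d+2}F(U)}{\eta U}.
\]
Covering $Q$ by $C(\ell/r)^{d+2}$ such cylinders and multiplying by $\psi(U)$ proves
(\ref{fine}).

\medskip\noindent\emph{Step 4: the sum over regular cylinders.}
By (\ref{count}) and (\ref{fine}), the regular cylinders of scale $\ell$ with $U=2^k$
contribute at most
\[
CM^\alpha b_k\,\psi(2^k)^{1-\alpha}\,\nu_k\,(2^k\ell^d)^{2/d-\alpha},
\]
and there are none unless $2^k\ell^d\le C\nu_k$. Put $\gamma=1+2/d-\alpha>1$. We sum
over $\ell$ and then use Minkowski's integral inequality, which bounds the total by
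\[
CM^\alpha\sum_{k>k_0}b_k\psi(2^k)^{1-\alpha}\nu_k^\gamma\le
CM^\alpha\Bigg[\int\Big(\sum_{k>k_0,\ c_12^k<u}b_k\psi(2^k)^{1-\alpha}\Big)^{1/\gamma}
\dd\nu\Bigg]^\gamma .
\]
By (\ref{hyp}) the inner sum is at most $CK\psi(u)^\gamma$. The regular cylinders thus
contribute at most $CKM^{1+2/d}$.

\medskip\noindent\emph{Step 5: the sum over irregular cylinders.}
Fix $L$, and with it $\eta$ and $R$. Put $m=\frac12\eta^{n+1}M/L=\frac12ML^{-1-\theta/d}$,
and let $\bar\nu$ be the projection of $\hat\nu$ onto $\R^d$. An irregular cylinder with
$L_Q=L$ satisfies at least one of the following:
\begin{itemize}
\item[(a)] $\hat\nu\big(B_{R\ell}(x_Q)\times(\eta^4\ell^2,\ell^2]\big)\ge m$;
\item[(b)] $\bar\nu\big(B_{R\ell}(x_Q)\setminus B_{2\eta^2\ell}(y)\big)\ge m$ for every
$y\in B_{R\ell}(x_Q)$.
\end{itemize}
A given point lies in at most $CR^d\log L$ of the sets in (a), counting all scales. So
(a) holds for at most $CR^d(\log L)M/m$ cylinders.

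In case (b), choose $y$ so that $\bar\nu(B_{\eta^2\ell}(y))$ is at least half of its
supremum over centres in $B_{R\ell}(x_Q)$. Let
$X_Q=B_{R\ell}(x_Q)\setminus B_{2\eta^2\ell}(y)$. For $x\in X_Q$ the balls of radius
$\eta^2\ell$ about $x$ and $y$ are disjoint, and so
\begin{equation}\label{double}
\bar\nu(B_{3R\ell}(x))\ge\max\left\{m,\ \tfrac32\,\bar\nu(B_{\eta^2\ell}(x))\right\}.
\end{equation}
Fix $x$. If (\ref{double}) holds at scales $\ell$ and $\ell'\ge3R\eta^{-2}\ell$, then its
left-hand side is at least $\frac32$ times as large at $\ell'$ as at $\ell$. Since both
values lie in $[m,M]$, (\ref{double}) can hold at no more than $C(\log L)^2$ scales.
Hence $x$ lies in at most $CR^d(\log L)^2$ of the sets $X_Q$, and (b) holds for at most
$CR^d(\log L)^2M/m$ cylinders.

By (\ref{crude}) and (\ref{AQ}), the irregular cylinders therefore contribute at most
\[
C\sum_{L=2,4,8,\dots}(\log L)^{2+d/2}L^{1+\theta/d}\,K^\theta(M/L)^{1+2\theta/d}
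\le CK^\theta M^{1+2\theta/d}.
\]

Altogether,
\[
\hat\nu(\R^d\times[0,\tau])\le\tfrac14M
+C\left(c_0^\theta+KM^{2/d}+K^\theta M^{2\theta/d}\right)M\le\tfrac12M
\]
when $c_0$ and $M_0$ are small.
\end{proof}

\subsection{A condition for local existence}

\begin{theorem}\label{exist}
Let $\Omega$ be bounded, and let $f\colon[0,\infty)\to[0,\infty)$ be continuous and
satisfy (\ref{K}). Then for each non-negative $u_0\in L^\Phi(\Omega)$ there is a $T>0$
and a local integral solution
\[
u\in C([0,T];L^\Phi(\Omega))\cap L^\infty_{\rm loc}((0,T];L^\infty(\Omega)).
\]
\end{theorem}

\begin{proof}
Choose smooth functions $f_n$ on $[0,\infty)$ with bounded support, such that
$0\le f_n\le f$ and $f_n\to f$ locally uniformly. Let $u_n$ solve the Dirichlet problem
with source $f_n$ and data $u_{0,n}=\min(u_0,n)$. We extend all data by zero outside
$\Omega$.

Take a smooth $\zeta$ with $0\le\zeta\le1$, $\zeta=0$ on $[0,\frac12]$ and $\zeta=1$ on
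$[1,\infty)$. Take a ball $B$ so large that $\Gamma(\cdot,t)*\chi_B\ge\frac12$ on
$\Omega$ for $t\le1$. Let $v_n$ solve the equation on $\R^d$ with source $\zeta f_n$ and
data $u_{0,n}+2\chi_B$. In $\Omega\times(0,1]$ we have $v_n\ge1$, so $Hv_n=f_n(v_n)$
there, and $u_n\le v_n$ by comparison.

Exchanging sum and integral gives
\[
\sum_{k=0}^j2^{-k(2+2/d)}F(2^k)\le
CF(1)+C\int_1^{2^j}\sigma^{-(2+2/d)}f(\sigma)\dd\sigma .
\]
So by (\ref{K}) the functions $\zeta f_n$ satisfy (\ref{hyp}), with $K$ independent of
$n$ and $N$ and with $\Lambda=4F(N)+1$. By dominated convergence,
\[
M_N:=4\int\Psi_N(u_0+2\chi_B)\to0\qquad\text{as }N\to\infty .
\]
For every large $N$, Proposition \ref{apriori} therefore applies with $M=M_N$ to all the
$v_n$ on a common interval $(0,T_N]$, where we take $T_N\le1$. Fix one such $N_0$ and
put $T=T_{N_0}$. The $u_n$ are then uniformly bounded on $\Omega\times[\tau,T]$ for each
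$\tau>0$, and $\int_\Omega\Phi(u_n(t))\le CN_0M_{N_0}$. By interior parabolic estimates
a subsequence converges locally uniformly in $\Omega\times(0,T]$ to a continuous
function $u$ with the same bounds.

We must check that no mass is created at $t=0$ in the limit. Let
$z_n(t)=u_n(t)-S(t)u_{0,n}$. Let $V_n$ be the potential of the part in $\{v_n>N\}$ of
the measure $\nu$ associated with $v_n$. Then $V_n\ge v_n-N$ by (\ref{trunc}), and
$\|V_n(t)\|_{L^1}\le2M_N/\phi(1)$ for $t\le T_N$. Wherever $z_n>2V_n$ we have
$u_n>2(u_n-N)$, that is, $u_n<2N$; so there $Hz_n\le C_N:=\max_{[0,2N]}f$. Since
$HV_n\ge0$, the maximum principle gives
\begin{equation}\label{initial}
0\le z_n(t)\le C_Nt+2V_n(t),\qquad t\le T_N .
\end{equation}
Now write
\[
u_n(t)=S(t)u_{0,n}+S(t-\tau)z_n(\tau)+\int_\tau^tS(t-s)f_n(u_n(s))\dd s .
\]
For small $\tau$ the middle term is at most $C_N\tau+C(t-\tau)^{-d/2}M_N/\phi(1)$.
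Letting $n\to\infty$, then $\tau\to0$, and then $N\to\infty$, we obtain (\ref{mild}).

It also follows from (\ref{initial}) that $u(t)\to u_0$ in $L^1(\Omega)$ as $t\to0$.
Furthermore $\int_{\{u(t)>N\}}\Phi(u(t))\le CM_N$ for $t\le\min(T,T_N)$, so Vitali's
theorem gives $\int_\Omega\Phi(|u(t)-u_0|)\to0$. Continuity at positive times follows
from bounded convergence.
\end{proof}

Theorems \ref{nonexist} and \ref{exist} together give our main result.

\begin{theorem}\label{main}
Let $\Omega$ be a smooth bounded domain, $\Phi$ a doubling Young function, and
$f\colon[0,\infty)\to[0,\infty)$ continuous. The following are equivalent.
\begin{itemize}
\item[(i)] Equation (\ref{nhe}) has the local existence property in $L^\Phi(\Omega)$.
\item[(ii)] Every non-negative $u_0\in L^\Phi(\Omega)$ admits a local integral solution.
\item[(iii)] $\displaystyle\limsup_{s\to\infty}\left(\frac s{\Phi(s)}\right)^{2/d}
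\int_1^s\sigma^{-(2+2/d)}f(\sigma)\dd\sigma<\infty$.
\end{itemize}
\end{theorem}

For $f(s)=s^{1+2/d}$ and $\Phi(s)=s[\log(\e+s)]^\beta$ with $\beta\ge0$, condition (iii)
reads $\beta\ge d/2$, in agreement with \cite{Mi}.

\section{Initial data in $L^q(\Omega)$}\label{lebesgue}

\subsection{The form of the condition}

\begin{corollary}\label{Lq}
Let $f\colon[0,\infty)\to[0,\infty)$ be continuous. Then (\ref{nhe}) has the local
existence property in $L^q(\Omega)$ if and only if
\begin{align*}
\limsup_{s\to\infty}s^{-(2+2q/d)}\int_0^sf(\sigma)\dd\sigma&<\infty
&&\text{when }1<q<\infty,\\
\int_1^\infty s^{-(2+2/d)}f(s)\dd s&<\infty&&\text{when }q=1.
\end{align*}
If the relevant condition fails, then some non-negative $u_0\in L^q(\Omega)$ admits no
local integral solution.
\end{corollary}

\begin{proof}
For $\Phi(s)=s^q$, condition (\ref{K}) says that
$\int_1^s\sigma^{-(2+2/d)}f(\sigma)\dd\sigma=O(s^{2(q-1)/d})$. For $q=1$ this is the
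stated condition. For $q>1$ it implies that $F(s)=O(s^{2+2q/d})$, because
$\sigma\le s$ in the integral. The converse follows by summing a geometric series over
dyadic intervals.
\end{proof}

If $f$ is non-decreasing then, for $s\ge1$,
\[
\frac s2f(s/2)\le F(s)\le sf(s),\qquad
\frac{f(s)}s\le\sup_{1\le t\le s}\frac{f(t)}t\le
2\int_1^{2s}\frac{f(\sigma)}{\sigma^2}\dd\sigma .
\]
These inequalities and Fubini's theorem show that Corollary \ref{Lq} contains the
characterisation (\ref{old}).

\subsection{An example: a sum of spikes}

Take $p\ge0$ and any sequence $h_k\ge2$, and let
\[
f(s)=\sum_{k=1}^\infty k^ph_k\,(1-h_k|s-k|)_+ .
\]
The $k$th spike has height $k^ph_k$ and area $k^p$. Whatever the sequence $h_k$,
Corollary \ref{Lq} shows that
\begin{itemize}
\item[(i)] for $q>1$, the local existence property holds in $L^q(\Omega)$ exactly when
$p\le1+2q/d$;
\item[(ii)] it holds in $L^1(\Omega)$ exactly when $p<1+2/d$.
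\end{itemize}
So local existence in $L^1$ is compatible with arbitrarily fast growth of $f$ along the
integers. In the other direction, $f$ is locally Lipschitz and vanishes at each point
$k+\frac12$, so bounded data always give global bounded solutions. Yet for $p>1+2q/d$
there are data in $L^q(\Omega)$ with no local integral solution.

\section{Results for the whole space}\label{whole}

On $\R^d$ the behaviour of $f$ near zero also matters. For non-decreasing $f$ the extra
condition found in \cite{LRSV} is $f(s)=O(s)$ as $s\to0$. In general it is again the
averaged form that is correct.

\begin{theorem}
Let $\Phi$ be a doubling Young function and let $f\colon[0,\infty)\to[0,\infty)$ be
continuous. Then (\ref{nhe}) has the local existence property in $L^\Phi(\R^d)$ if and
only if (\ref{K}) holds and
\begin{equation}\label{zero}
\limsup_{s\to0}s^{-2}\int_0^sf(\sigma)\dd\sigma<\infty .
\end{equation}
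\end{theorem}

\begin{proof}
Suppose that both conditions hold. Then $f(0)=0$, so we may assume that $u_0\ne0$, and
the approximations $f_n\le f$ can be chosen with compact support in $(0,\infty)$. By
(\ref{K}) and (\ref{zero}) they satisfy (\ref{hyp}), with $K$ independent of $n$ and $N$
and with $\Lambda$ independent of $n$. Let $u_n=v_n$ be the solution on $\R^d$ with
source $f_n$ and data $\min(u_0,n)\chi_{B_n}$, and let $M_N=4\int\Psi_N(u_0)$. The
compactness argument and the proof of (\ref{mild}) in Theorem \ref{exist} apply
unchanged. They give a local integral solution that is bounded in $L^\Phi(\R^d)$.

The necessity of (\ref{K}) is Theorem \ref{nonexist}. Suppose that (\ref{zero}) fails.
Choose $s_k\to0$ such that $\Phi(s_k)\le1$ and $r_k:=16d\,s_kF(s_k)^{-1/2}$ satisfies
$r_k^d\le4^{-k}$. Choose minorants $g_k$ with $\int_0^{s_k}g_k\ge F(s_k)/2$, and let
$\beta_k\in(0,s_k]$ be the level $b$ that Lemma \ref{front} provides for $g_k$, $r_k$
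and $s_k$. Put $n_k=\lceil2^k/\Phi(\beta_k)\rceil$, take disjoint unit balls
$B_1(x_{k,i})$ for $k\ge1$ and $1\le i\le n_k$, and set
\[
u_0=\sum_{k=1}^\infty\sum_{i=1}^{n_k}\beta_k\chi_{B_{r_k}(x_{k,i})}.
\]
Then $\int\Phi(u_0)\le|B_1|\sum_k(2^k+1)4^{-k}<\infty$. By Lemmas \ref{compare} and
\ref{front}, any local integral solution satisfies $u(t)\ge\beta_k$ on each
$B_1(x_{k,i})$ for almost every $t>r_k$. For such $t$ we have
$\int\Phi(u(t))\ge2^k|B_1|$. Since $r_k\to0$, it follows that
$u(t)\notin L^\Phi(\R^d)$ for almost every $t>0$.
\end{proof}

\section{Concluding remarks}\label{end}

For a continuous non-negative source, local existence in $L^q(\Omega)$, and more
generally in any Orlicz space with a doubling Young function, is decided by the growth
of the single function $\int_1^s\sigma^{-(2+2/d)}f(\sigma)\dd\sigma$. There is no
intermediate behaviour. Either all non-negative data in the space have solutions that
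are continuous in it and bounded for positive times, or some have no local integral
solution.

We used the doubling condition in both directions, so exponential Orlicz spaces such as
those in \cite{FHL} are not covered. It would be interesting to know whether a version
of (\ref{K}) that allows dilations of $\Phi$ remains sharp there.

The sign of $f$ is also essential to our proofs, since it makes $u$ the potential of a
positive measure. The characterisation of sources that change sign, raised in
\cite{LRSV}, is not addressed here, and neither is that of the sources for which
solutions are unique.

\end{document}
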